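\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sign}{sign}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Entire solutions without critical points]{Entire solutions without critical points to semilinear PDEs in the plane: optimal rigidity and generic existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded solutions of $-\Delta u=f(u)$ in $\R^2$ without critical points. First, for every $f\in C^1$, such a solution is one-dimensional unless the angle of its gradient grows at least linearly. This rate is optimal, and earlier criteria stop at logarithmic growth. Second, for odd $f$ we classify a natural family of solutions which are not one-dimensional, in terms of the action of the associated ODE. It follows that such solutions exist for an open and dense set of nonlinearities of Allen--Cahn type. They give steady Euler flows without stagnation points which join two non-parallel shear flows. The proofs use the pressure and the angle as independent variables.
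\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f\in C^1(\R)$ and $F(t)=\int_0^tf$. We consider bounded classical solutions of
\begin{equation}\label{PB}
-\Delta u=f(u)\quad\text{and}\quad\nabla u\ne0\qquad\text{in }\R^2.
\end{equation}
Throughout, $\R^2$ is identified with $\C$, a dot denotes the Euclidean product, and
\[
\nabla u=\rho e^{i\theta},\qquad P=\tfrac12\rho^2+F(u),
\]
with $\rho>0$ and $\theta\colon\R^2\to\R$ continuous. The solution is one-dimensional if and only if $\theta$ is constant.

If $u$ is strictly monotone in some direction, then it is one-dimensional: this is De Giorgi's conjecture in the plane \cite{GG98,BCN97,AC00}. Farina \cite{Far03} observed that $\divv(\rho^2\nabla\theta)=0$, and deduced that it is enough for $\theta$ to be bounded. The sharp form of the underlying linear Liouville theorem \cite{Vil} allows a growth of about $\sqrt{\log|x|}$. Hamel and Nadirashvili \cite{HN19} treated Euler flows with $\inf\rho>0$ through a logarithmic bound on $\theta$. For rigidity in terms of the set of angles, the total curvature or the pressure we refer to \cite{GXX,GLXX}.

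On the other hand, De Regibus and Ruiz \cite{DR} showed that \eqref{PB} alone does not force symmetry. For a suitably chosen $f$ they reflect a heteroclinic solution in a strip and obtain an entire solution for which $\theta$ grows linearly (see also \cite{GRXX}). Two questions arise. Where, between logarithmic and linear growth, does rigidity end? And is its failure a peculiarity of special nonlinearities?

Our first result answers the first question for every $f$.

\begin{thm}\label{t.rigid}
Let $f\in C^1(\R)$ and let $u$ be a bounded solution of \eqref{PB} which is not one-dimensional. Then there is $c>0$ such that, for all large $R$,
\[
\max_{\overline B_R}\theta\ge cR,\qquad \min_{\overline B_R}\theta\le-cR,\qquad \int_{B_R}\rho^2|\nabla\theta|^2\,dx\ge cR.
\]
\end{thm}

The first two rates are attained by the example of \cite{DR}, and the third by the solutions of Theorem~\ref{t.class} below.

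For the second question we assume that
\begin{equation}\label{H}\tag{H}
f\text{ is odd},\qquad f>0\text{ in }(0,1),\qquad f(1)=0.
\end{equation}
For $0<h<F(1)$ let $a(h)\in(0,1)$ be given by $F(a(h))=h$, and put
\[
r(t,h)=\sqrt{2(h-F(t))},\qquad A(h)=\int_{-a(h)}^{a(h)}r(t,h)\,dt,\qquad T=A',\qquad A(0)=0.
\]
Thus $2A(h)$ and $2T(h)$ are the action and the period of the orbit of $-\varphi''=f(\varphi)$ with energy $h$.

\begin{defn}
Let $0\le h_-<h_+<F(1)$. An affine map $\zeta(h)=m+h\ell$, with $m,\ell\in\C$, is a \emph{bitangent} on $(h_-,h_+)$, of slope $\ell$, if
\[
|\zeta|<A\ \text{ in }(h_-,h_+),\qquad |\zeta(h_\pm)|=A(h_\pm),
\]
and $|\zeta|'=A'$ at each positive endpoint.
\end{defn}

\begin{thm}\label{t.class}
Assume that $f\in C^1(\R)$ satisfies \eqref{H}.
\begin{enumerate}
\item[(i)] Let $u$ be a solution of \eqref{PB} with $|u|<1$, not one-dimensional, and with a period $L\in\C\setminus\{0\}$. Then $(\theta,P)$ is a diffeomorphism of $\R^2$ onto a strip $\R\times(h_-,h_+)$. Up to changing the sign of $L$, we have $\theta(\cdot+L)=\theta+2\pi n$ with $n\ge1$, and
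\begin{equation}\label{zeta}
\zeta(h)=\frac1{2n}\int_{\{P=h\}/L\Z}\nabla u\,du
\end{equation}
is a bitangent on $(h_-,h_+)$ of slope $L/2n$, the curve being oriented from $x$ to $x+L$. If $h_->0$, every limit of translates $u(\cdot+x_k)$ with $P(x_k)\to h_\pm$ is a nonconstant periodic function of $\zeta(h_\pm)\cdot x$.
\item[(ii)] Conversely, each bitangent with $h_->0$ and slope $\ell$ is given by \eqref{zeta}, with $L=2\ell$, for exactly one such solution, up to translations, satisfying
\begin{equation}\label{anti}
u(x+\ell)=-u(x),\qquad\theta(x+\ell)=\theta(x)+\pi.
\end{equation}
\end{enumerate}
\end{thm}

The solution of \cite{DR} corresponds to $h_-=0$ and $\zeta(h)=h\ell$, and it tends to zero at one end. Those in (ii) are fronts between two periodic patterns, in general with different directions.

Theorem~\ref{t.rigid} rests on the following remark. On a level curve of $P$ the modulus $\rho$ is a function of $u$, so the stress tensor can be integrated along it with an error controlled by the variation of $\theta$. If this variation were sublinear, a blow-down of the Airy potential would violate Sard's theorem on the circle.

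For Theorem~\ref{t.class} we take $(\theta,P)$ as independent variables. This gives a scalar equation with a monotone structure, whose first Fourier mode is $\zeta$. The tangency conditions are exactly what allows us to return to the whole plane. Airy potentials (see for instance \cite{Smy}), hodograph variables \cite{Bers} and the description of periodic patterns through the action \cite{Whi} are classical ideas.

\subsection{Nonlinearities of Allen--Cahn type}
Let $\mathcal F$ be the set of $f\in C^1([-1,1])$ satisfying \eqref{H}, with the $C^1$ topology. The second question has the following answer.

\begin{thm}\label{t.generic}
There is an open and dense subset of $\mathcal F$ such that, for every $f$ in it, \eqref{PB} has uncountably many solutions with $|u|<1$ which are not one-dimensional. Each of them joins two periodic one-dimensional solutions with non-parallel directions.
\end{thm}

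In particular this happens for odd polynomials arbitrarily $C^1$-close to $t-t^3$ on $[-1,1]$. For these $f(t)/t$ is strictly decreasing in $(0,1)$, so positive solutions on an interval have negative energy and the construction of \cite{DR} does not apply.

The function $t-t^3$ itself is exceptional: it has no bitangent (Proposition~\ref{p.AC}). For it, a bounded solution of \eqref{PB} which is not one-dimensional would have no period and would satisfy the bounds of Theorem~\ref{t.rigid}. We do not decide here whether such a solution exists.

\subsection{Stationary solutions to the 2D Euler equations}
If $u$ solves \eqref{PB}, then $\nabla^\perp u$ is a steady Euler flow with pressure $-P$ and no stagnation points. Our results therefore give the optimal condition on the angle for such a flow to be a shear flow. They also give flows which join two different shear flows across an oblique front, see Corollary~\ref{c.euler}.

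\subsection{Organization of the paper}
Theorems~\ref{t.rigid} and \ref{t.class} are proved in Sections~\ref{sec2} and \ref{sec3}. Section~\ref{sec4} discusses the existence of bitangents and contains the proof of Theorem~\ref{t.generic}. Section~\ref{sec5} concerns the Euler equations.

\section{Proof of Theorem~\ref{t.rigid}}\label{sec2}

By elliptic estimates $u$ is uniformly bounded in $C^{2,\alpha}$ on unit balls. Since $\rho^2\theta_j=u_1u_{2j}-u_2u_{1j}$ and $\nabla P=D^2u\,\nabla u-\Delta u\,\nabla u$, we have
\begin{equation}\label{CR}
\nabla P=i\rho^2\nabla\theta .
\end{equation}
Hence $\divv(\rho^{-2}\nabla P)=0$. It follows that $P,\theta\in C^{2,\alpha}_{loc}$ and that $P$ satisfies the strong maximum principle. Moreover, $P$ is constant if and only if $u$ is one-dimensional.

By \eqref{CR}, along a regular level curve of $P$ the angle $\theta$ is strictly monotone, with $|d\theta|=|\nabla\theta|\,ds$. Such a curve cannot be closed, so it goes to infinity in both directions.

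The rows of the symmetric matrix $\nabla u\otimes\nabla u-P\,\mathrm{Id}$ are curl free. So there is $\psi$, with bounded Hessian, such that
\begin{equation}\label{airy}
d(\nabla\psi)=\nabla u\,du-P\,dx,\qquad\psi(0)=0,\quad\nabla\psi(0)=0.
\end{equation}

The key step is the following estimate.

\begin{lemma}\label{l.isobar}
Let $h=P(x_0)$ be a regular value of both $P$ and $F$, and put $\chi=\psi+h|x|^2/2$. There is $C=C(u,x_0)$ with the following property. If an arc of $\{P=h\}$ joins $x_0$ to $y$ inside $\overline B_R$, with $R\ge1$, and $\delta=|\theta(y)-\theta(x_0)|$, then
\[
|\nabla\chi(y)|\le C(1+\delta),\qquad|\chi(y)|\le CR(1+\delta).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the component of $\{P=h\}$ through $x_0$. On the bounded interval $u(\gamma)$ we have $F<h$, and we define there
\[
r(t)=\sqrt{2(h-F(t))},\qquad G(t)=\int_{u(x_0)}^tr,\qquad K(t)=\int_{u(x_0)}^t\frac Gr .
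\]
Both $G$ and $K$ are bounded, because the zeros of $h-F$ are simple.

Along $\gamma$ we have $\rho=r(u)$, so \eqref{airy} gives $d(\nabla\chi)=e^{i\theta}\,dG(u)$. Put $Z=\nabla\chi-G(u)e^{i\theta}$. Since $e^{i\theta}\cdot dx=du/r(u)$, along $\gamma$ we get
\[
dZ=-iG(u)e^{i\theta}\,d\theta,\qquad d(\chi-x\cdot Z)=dK(u)-x\cdot dZ .
\]
As $\theta$ is monotone, the total variation of $Z$ on the arc is at most $C\delta$. Both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rigid}]
It suffices to show that any sequence $R_k\to\infty$ has a subsequence along which the three bounds hold, with some $c>0$. The functions
\[
g_k(s)=R_k^{-2}\psi(R_ke^{is})
\]
are bounded in $C^2(\R/2\pi\Z)$. So we may assume that $g_k\to g$ in $C^1$.

Since $P$ is not constant, $P(B_{R_0})$ contains an interval $I$ for some $R_0$. By Sard's theorem, almost every $h\in I$ is a regular value of $P$ and of $F$, and $-h/2$ is not a critical value of $g$. Fix such an $h$ and a point $x_0\in B_{R_0}$ with $P(x_0)=h$. Follow the level curve from $x_0$, in either direction, up to its first intersection $y_k=R_ke^{is_k}$ with $\partial B_{R_k}$. With $\delta_k=|\theta(y_k)-\theta(x_0)|$, Lemma~\ref{l.isobar} gives
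\[
|g_k(s_k)+h/2|+|g_k'(s_k)|\le C\,\frac{1+\delta_k}{R_k}.
\]
If $\liminf\delta_k/R_k=0$, then $-h/2$ would be a critical value of $g$. Hence $\liminf\delta_k/R_k>0$.

Taking the direction in which $\theta$ increases, and then the opposite one, we obtain the first two bounds. Finally, by \eqref{CR} and the coarea formula,
\[
\int_{B_{R_k}}\rho^2|\nabla\theta|^2\,dx\ge\int_I\int_{\{P=h\}\cap B_{R_k}}|\nabla\theta|\,ds\,dh .
\]
The inner integral is at least $\delta_k$, so Fatou's lemma gives the third bound.
\end{proof}

\section{Proof of Theorem~\ref{t.class}}\label{sec3}

From now on \eqref{H} is in force. For $0<y_0<h$ we have
\begin{equation}\label{Aformula}
A(h)=2\int_0^{a(y_0)}r(t,h)\,dt+2\int_{y_0}^h\sqrt{2(h-y)}\,a'(y)\,dy ,
\end{equation}
and $a\in C^2$. Thus $A\in C^2((0,F(1)))$, and $A,A',A''$ depend continuously on $f\in C^1$, locally uniformly in $h$.

For $|t|<a(h)$ we define the following odd functions of $t$:
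\[
\mathcal G(t,h)=\int_0^tr(s,h)\,ds,\qquad\mathcal T(t,h)=\int_0^t\frac{ds}{r(s,h)},\qquad\mathcal N(t,h)=\int_0^t\frac{ds}{r(s,h)^3}.
\]
Then $|\mathcal G|<A/2$ and $|\mathcal T|<T/2$. As $t\uparrow a(h)$, locally uniformly in $h$,
\begin{equation}\label{asym}
\frac A2-\mathcal G=(1+o(1))\frac{r^3}{3f(t)},\qquad\mathcal N=\frac{1+o(1)}{f(t)\,r}.
\end{equation}

\subsection{Periodic solutions give bitangents}

\begin{proof}[Proof of Theorem~\ref{t.class}(i)]
We may assume that $L$ is real and positive, and we work on the cylinder $\C/L\Z$. We have $\theta(\cdot+L)=\theta+2\pi n$ with $n\in\Z$. Changing the sign of $L$ and rotating if necessary, $n\ge0$.

\medskip
\emph{Step 1: $P$ has a limit at each end of the cylinder.}

By the maximum principle, the maximum and the minimum of $P$ on the circle $\{x_2=t\}$ are monotone for large $t$. So it suffices to find circles going to infinity on which the oscillation of $P$ tends to zero. Take $t_k\to\infty$ such that $u_k=u(\cdot+it_k)\to U$ in $C^2_{loc}$. If $U$ is constant we are done, so suppose that it is not.

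We claim that almost every circle avoids the set $S=\{\nabla U=0,\ \partial_1\nabla U=0\}$. Near a point of $S$ where $U_{22}\neq0$, the set $\{U_2=0\}$ is a $C^1$ graph over $x_1$. It has horizontal tangent at the points of $S$, so Sard's theorem applies. At the other points of $S$ we have $f(U)=0$. These are isolated critical points of $U$ by the Hartman--Wintner theorem \cite{HW}, and the claim follows.

After a translation, $\{x_2=0\}$ avoids $S$. This circle is then covered by finitely many arcs, on each of which some directional derivative of $u_k$ vanishes at most once, for large $k$. Therefore the oscillation of $\theta$ on $[0,L]\times\{t_k\}$ is bounded. Integrating by parts, we see that
\[
\mu(t)=\int_0^LP\theta_1(x_1,t)\,dx_1
\]
is bounded along $t_k$. By \eqref{CR}, $\mu'(t)=\int_0^L\rho^{-2}|\nabla P|^2\,dx_1$. Hence $|\nabla P|^2$ is integrable near this end, and $\frac12|\nabla U|^2+F(U)$ is constant, as required. The other end is treated in the same way.

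\medskip
\emph{Step 2: $(\theta,P)$ is a diffeomorphism.}

By the strong maximum principle the two limits are different, say $h_-<h_+$, and $h_-<P<h_+$. For $h$ in this interval, each of the sets $\{P>h\}$ and $\{P<h\}$ is connected in the cylinder, since each of its components must contain the corresponding end.

At a critical point with $P=h$, these two sets would alternate in at least four sectors, by \cite{HW}. We would then find two closed curves which meet at exactly one point and cross there. This is impossible on a cylinder.

So $\nabla P\ne0$, and each level set of $P$ is a single noncontractible loop. Along it $\theta$ is strictly monotone. Thus $n\ge1$, and $(\theta,P)$ maps $\R^2$ diffeomorphically onto $\R\times(h_-,h_+)$.

\medskip
\emph{Step 3: $\zeta$ is a bitangent.}

Let $h_*\in\{h_-,h_+\}$ and let $U$ be any limit of translates of $u$ at the corresponding end. Then $\frac12|\nabla U|^2+F(U)\equiv h_*$. By \eqref{CR} the direction of $\nabla U$ is locally constant where $\nabla U\neq0$. By unique continuation, $U=\varphi(e\cdot x)$ with $|e|=1$. As $|\varphi|\le1$, we get $0\le h_*\le F(1)$.

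The vector $\Pi=\nabla\psi(x+L)-\nabla\psi(x)$ does not depend on $x$. By \eqref{airy}, $2n\zeta(h)=\Pi+hL$, so $\zeta$ is affine with slope $\ell=L/2n$. On $\{P=h\}$ we have $\nabla u\,du=e^{i\theta}\,d\mathcal G(u,h)$. Hence
\[
2n|\zeta(h)|=\Big|\int\mathcal G(u,h)e^{i\theta}\,d\theta\Big|\le4n\max_{\{P=h\}}|\mathcal G(u,h)|<2nA(h).
\]
Computing $\Pi$ on circles which go to the end, we also get
\begin{equation}\label{end}
2n\zeta(h_*)=\int_0^L\nabla U\,U_1\,dx_1 .
\end{equation}

If $U$ is constant, then $h_*\in\{0,F(1)\}$ and $\zeta(h_*)=0$.

Suppose that $U$ is not constant. Then $e\cdot L\ne0$, for otherwise $\nabla U$ would be a nonzero constant on some circle, giving $n=0$. So $\varphi$ is periodic and $0<h_*<F(1)$. Choosing the sign of $e$, we have $e\cdot L=2jT(h_*)$ with an integer $j\ge1$, and \eqref{end} gives
\[
\zeta(h_*)=\tfrac jnA(h_*)\,e .
\]
Since $|\zeta|\le A$, we get $j\le n$. On the approximating circles $u_1$ has exactly $2j$ zeros, so the winding number $n$ of $\nabla u$ is at most $j$. Thus $j=n$, and
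\[
\zeta(h_*)=A(h_*)e,\qquad|\zeta|'(h_*)=e\cdot\ell=T(h_*).
\]

It remains to exclude $h_+=F(1)$. In that case $\zeta(h_+)=0$, so $|\zeta(h)|=|\ell|(h_+-h)$. This contradicts both alternatives at $h_-$, namely $\zeta(h_-)=0$ and $|\zeta|'(h_-)>0$.
\end{proof}

\subsection{The equation in the variables $(\theta,h)$}
Let $u$ be as in (i), and write $u=w(\theta,h)$ with $h=P$. Then $\rho=r(w,h)$, which we abbreviate to $r$. By \eqref{CR}, the inverse map $x(\theta,h)$ satisfies $x_h=ir^{-2}x_\theta$. Since $dw=re^{i\theta}\cdot dx$, it follows that
\begin{equation}\label{dx}
x_\theta=(r^{-1}w_\theta-irw_h)e^{i\theta},\qquad x_h=(r^{-1}w_h+ir^{-3}w_\theta)e^{i\theta}.
\end{equation}
For any $w\in C^2$ with $|w|<a(h)$, the right-hand sides are compatible if and only if
\begin{equation}\label{Ew}
(rw_h)_h+r^{-1}w_h+(r^{-3}w_\theta)_\theta=0 .
\end{equation}

Put $G=\mathcal G(w,h)$, $\tau=\mathcal T(w,h)$ and $N=\mathcal N(w,h)$. Then
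\[
G_h=rw_h+\tau,\qquad\tau_h=r^{-1}w_h-N,\qquad N_\theta=r^{-3}w_\theta=r^{-4}G_\theta .
\]
So \eqref{Ew} is the same as
\begin{equation}\label{EG}
G_{hh}+N_{\theta\theta}+N=0 .
\end{equation}
A third form follows from $r_\theta=-f(w)w_\theta/r$ and $r_h=(1-f(w)w_h)/r$:
\begin{equation}\label{EJ}
(r^{-2}w_\theta)_\theta+(r^2w_h)_h=-f(w)J,\qquad J=r^{-4}w_\theta^2+w_h^2 .
\end{equation}
Here $J=r^{-2}|x_\theta|^2$ is the Jacobian of $x$.

In the rest of this section, a \emph{solution} is a $C^2$ solution of \eqref{Ew} with $|w|<a(h)$ which is antiperiodic, that is, $w(\theta+\pi,h)=-w(\theta,h)$. All integrals in $\theta$ are taken over an interval of length $\pi$. For an antiperiodic $g$ we put
\[
\widehat g=-i\int ge^{i\theta}\,d\theta .
\]
By \eqref{EG}, $\widehat G$ is affine in $h$. If $u$ satisfies \eqref{anti}, then \eqref{zeta} says that $\widehat G=\zeta$.

On real antiperiodic functions $g=\sum g_ke^{ik\theta}$ with $\widehat g=0$ we use the scalar product
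\[
\langle g,g'\rangle=\pi\sum_{|k|\ge3}\frac{g_k\overline{g'_k}}{k^2-1},\qquad\|g\|^2=\langle g,g\rangle .
\]
Equivalently, $\langle g,g'\rangle=\int gv\,d\theta$ for any antiperiodic $v$ with $-v''-v=g'$. Then \eqref{EG} gives
\begin{equation}\label{dual}
\int NV\,d\theta=\langle G_{hh},V\rangle\qquad\text{whenever }\widehat V=0 .
\end{equation}

We now fix a bitangent with $h_->0$. The function $|\zeta|$ is convex and $|\zeta|'(h_-)>0$, so $\zeta\ne0$ on $[h_-,h_+]$. Write
\[
\zeta=|\zeta|e^{i\alpha(h)},\qquad E=A-|\zeta|,\qquad G^*=\tfrac12|\zeta|\sign\sin(\theta-\alpha).
\]
Then $\widehat{G^*}=\zeta$.

By the tangency conditions, the extension of $E$ by zero is a nonnegative $C^{1,1}$ function on $\R$. So $\sqrt E$ is Lipschitz. We can therefore choose $c_0>0$ such that, for $h_0\in(h_-,h_+)$ and
\[
\delta=\delta(h_0)=c_0\sqrt{E(h_0)},
\]
we have $E(h_0)/2\le E\le2E(h_0)$ on $[h_0-2\delta,h_0+2\delta]$.

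\begin{lemma}\label{l.est}
Let $w$ be a solution with $\widehat G=\zeta$ for $|h-h_0|\le2\delta$. Then on this interval
\begin{equation}\label{flux}
\int r^2\,d\theta\le C\sqrt E,\qquad\|G-G^*\|^2\le CE^{3/2},
\end{equation}
and
\begin{equation}\label{area}
\int_{h_0-\delta}^{h_0+\delta}\int\big(G_h^2+G_\theta^2+J\big)\,d\theta\,dh\le C .
\end{equation}
The constant $C$ depends only on $f$ and $\zeta$.
\end{lemma}

\begin{proof}
Put $V=G-G^*$ and $d=A/2-|G|$. By \eqref{asym}, $d$ is comparable to $r^3$ and $|N|d\le Cr^2$.

Fix $h$ and translate $\theta$ so that $\alpha(h)=0$. Since $|\zeta|=\int_0^\pi G\sin\theta\,d\theta$, we have
\[
\int_0^\pi(A/2-G)\sin\theta\,d\theta=E ,
\]
with a nonnegative integrand. In particular $\int_0^\pi d\,\sin\theta\,d\theta\le E$ and $\int_0^\pi|V|\sin\theta\,d\theta\le2E$. We separate the set $\{\sin\theta<\sqrt E\}$ and use H\"older's inequality on the rest. This gives
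\begin{equation}\label{small}
\int\big(r^2+d+|V|\big)\,d\theta\le C\sqrt E .
\end{equation}

Since $\widehat V=0$, the function
\[
v(\theta)=-\int_{\pi/2}^\theta\sin(\theta-s)V(s)\,ds
\]
is an antiperiodic solution of $-v''-v=V$. For $\theta\in[0,\pi]$ and $s$ between $\theta$ and $\pi/2$ we have $|\sin(\theta-s)|\le\sin s$. So $|v|\le2E$ and $|v'|\le C\sqrt E$. Thus $\|V\|^2=\int Vv\,d\theta\le CE^{3/2}$, and \eqref{flux} is proved.

As a distribution in $\theta$, $G^*_{hh}$ is a combination, with bounded coefficients, of $\sign\sin(\theta-\alpha)$ and its first two derivatives. Its first mode is $\zeta''=0$. Consequently
\[
|\langle G^*_{hh},V\rangle|\le C\|v\|_{C^1}\le C\delta .
\]

Let $0\le\eta(h)\le1$ equal $1$ for $|h-h_0|\le\delta$ and vanish for $|h-h_0|\ge2\delta$, with $|\eta'|\le C/\delta$ and $|\eta''|\le C/\delta^2$. We use \eqref{dual} and integrate by parts in each Fourier mode:
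\[
\iint\eta NV\le\frac12\int\eta''\|V\|^2\,dh+\int\eta\,\langle G^*_{hh},V\rangle\,dh\le C\delta^2 .
\]
On the other hand $NG=|N||G|$, so
\[
NV\ge|N|\,(E/2-d)\ge|N|E/2-Cr^2 .
\]
Together with \eqref{small}, this yields $\iint\eta|N|\le C$.

Next we multiply \eqref{EG} by $\eta G$:
\[
\iint\eta\,(G_h^2+r^{-4}G_\theta^2)=\iint\eta NG+\frac12\iint\eta''G^2 .
\]
By \eqref{small}, $\int G^2\,d\theta=\pi A^2/4+O(\delta)$. Since $A\in C^2$, the right-hand side is bounded. As $r^2J=r^{-4}G_\theta^2+(G_h-\tau)^2$, we also get $\iint\eta r^2J\le C$.

Finally we multiply \eqref{EJ} by $\eta^2w$:
\[
\iint\eta^2wf(w)J=\iint\eta^2r^2J+2\iint\eta\eta'r^2ww_h .
\]
The last term is bounded by the Cauchy--Schwarz inequality, because $\iint(\eta')^2r^2\le C$ by \eqref{flux}. Since $0<h_-<h_+<F(1)$, the quantity $r^2+wf(w)$ is bounded below by a positive constant. This proves \eqref{area}.
\end{proof}

Equation \eqref{Ew} degenerates where $r=0$, that is, at would-be critical points of $u$. The next lemma keeps solutions away from this set.

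\begin{lemma}\label{l.comp}
Let $w_k$ be solutions on $\R\times I$, where $I\Subset(0,F(1))$ is an open interval, with $G_k$ bounded in $H^1_{loc}$. Then, along a subsequence, $w_k$ converges in $C^2_{loc}$ to a solution.

Suppose in addition that the $w_k$ are continuous up to the boundary, that the $G_k$ are bounded in $H^1((0,\pi)\times I)$, and that their boundary values are equicontinuous and satisfy $|G_k|\le A/2-c$. Then $r(w_k,h)$ is bounded below by a positive constant on $\R\times\overline I$.
\end{lemma}

\begin{proof}
By the Courant--Lebesgue lemma, around each point there is a circle of radius in $(\sigma,\sqrt\sigma)$ on which $G_k$ oscillates by at most $C|\log\sigma|^{-1/2}$. Now $w_k$ is a uniformly continuous function of $(G_k,h)$, and it satisfies the maximum principle by \eqref{Ew}. So $w_k$ and $G_k$ are locally equicontinuous. Under the additional assumptions, the same argument with arcs of circles gives equicontinuity up to the boundary.

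Let $G$ be a limit of the $G_k$. We claim that $|G|<A/2$. Then \eqref{Ew} is locally uniformly elliptic along the sequence, and both assertions follow from standard estimates \cite{GT}.

Suppose, using antiperiodicity, that $G=A/2$ at an interior point $(\theta_0,h_0)$. Since $G$ is continuous and antiperiodic, there are $\theta_1<\theta_0<\theta_2$ with $\theta_2-\theta_1<\pi$, and $\sigma>0$, such that
\[
G<A/2\quad\text{on }\{\theta_1,\theta_2\}\times[h_0-\sigma,h_0+\sigma].
\]
Choose $\beta>1$ with $\beta(\theta_2-\theta_1)<\pi$, and set
\[
\omega=\frac{\sigma^2-(h-h_0)^2}{\cos^3\big(\beta(\theta-\frac{\theta_1+\theta_2}2)\big)},\qquad d=\frac A2-G_k>0 .
\]
The minimum $\eps_k$ of $d/\omega$ on $[\theta_1,\theta_2]\times(h_0-\sigma,h_0+\sigma)$ tends to zero. For large $k$ it is attained at an interior point. At that point $d\to0$, so $r\to0$, and
\[
\frac{d_\theta}d=\frac{\omega_\theta}\omega,\qquad\frac{d_{\theta\theta}}d\ge\frac{\omega_{\theta\theta}}\omega,\qquad (G_k)_{hh}\le\frac{A''}2-\eps_k\omega_{hh}\le C .
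\]
Dropping the index $k$, we have $N_{\theta\theta}=-r^{-4}d_{\theta\theta}+4f(w)r^{-7}d_\theta^2$. By \eqref{asym},
\[
N_{\theta\theta}+N\le\frac1{f(w)r}\Big(-\frac{\omega_{\theta\theta}}{3\omega}+\frac{4\omega_\theta^2}{9\omega^2}+1+o(1)\Big)=\frac{1-\beta^2+o(1)}{f(w)r}\to-\infty .
\]
This contradicts \eqref{EG}.
\end{proof}

\begin{prop}\label{p.hodo}
There is exactly one solution on $\R\times(h_-,h_+)$ with $\widehat G=\zeta$.
\end{prop}

\begin{proof}
Fix $[h_1,h_2]\subset(h_-,h_+)$. We mollify $G^*$ in $\theta$ with an even kernel and multiply by a constant close to $1$. This gives a smooth antiperiodic function $G^0$ with $\widehat{G^0}=\zeta$ and $|G^0|<A/2$ on $\R\times[h_1,h_2]$.

For $\lambda\in[0,1]$ consider solutions, $C^2$ up to the boundary, with $G=\lambda G^0$ on $\{h=h_1\}\cup\{h=h_2\}$. Since $\widehat G$ is affine, $V=G-\lambda G^0$ satisfies $\widehat V=0$. By \eqref{dual},
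\[
\iint NV=-\int\|V_h\|^2\,dh+\lambda\int\langle G^0_{hh},V\rangle\,dh\le C .
\]
As $NV\ge c|N|-C$, we get $\iint|N|\le C$. Multiplying \eqref{EG} by $V$, we find
\[
\iint\big(G_hV_h+r^{-4}G_\theta^2\big)=\iint N\,(V-\lambda G^0_{\theta\theta})\le C .
\]
So $G$ is bounded in $H^1$, uniformly in $\lambda$. By Lemma~\ref{l.comp}, $r\ge c_1>0$. Then the De Giorgi--Nash and Schauder estimates bound $w$ in $C^{1,1/2}$.

Let $\mathcal O$ be the set of antiperiodic $v\in C^{1/2}(\R\times[h_1,h_2])$ with $|v|<a(h)$, $r(v,h)>c_1/2$ and norm less than $M$. We take $c_1$ small and $M$ large. To $(\lambda,v)\in[0,1]\times\overline{\mathcal O}$ we associate the $2\pi$-periodic solution of the linear equation obtained from \eqref{Ew} by freezing $r=r(v,h)$, with boundary values given by $\mathcal G(w,h)=\lambda G^0$. There is no zero order term, so this solution exists, is unique and is antiperiodic.

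The resulting map is compact and vanishes for $\lambda=0$. Its fixed points are $C^2$ up to the boundary, so by the bounds above none lies on $\partial\mathcal O$. By the Leray--Schauder degree there is a solution for $\lambda=1$.

We now let $h_1\downarrow h_-$ and $h_2\uparrow h_+$. Lemmas~\ref{l.est} and \ref{l.comp} give a solution on the open strip with $\widehat G=\zeta$.

Given two such solutions, put $V=G_1-G_2$. By \eqref{dual} and the monotonicity of $\mathcal G$ and $\mathcal N$ in $t$,
\[
\frac12\frac{d^2}{dh^2}\|V\|^2\ge\int(N_1-N_2)(G_1-G_2)\,d\theta\ge0 .
\]
By \eqref{flux}, $\|V\|\to0$ as $h\to h_\pm$. Hence $V=0$.
\end{proof}

\subsection{Back to the plane}

\begin{proof}[Proof of Theorem~\ref{t.class}(ii)]
Uniqueness follows from (i) and Proposition~\ref{p.hodo}, because \eqref{dx} determines $x$ from $w$ up to a translation.

For existence, let $w$ be given by Proposition~\ref{p.hodo} and define $x$ on $\Sigma=\R\times(h_-,h_+)$ by \eqref{dx}. We must prove that $x$ is a diffeomorphism onto $\C$. The form $dx$ is $\pi$-periodic in $\theta$, and $x_\theta=(\tau e^{i\theta})_\theta-iG_he^{i\theta}$. Hence
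\[
x(\theta+\pi,h)-x(\theta,h)=\zeta'=\ell ,
\]
and $\ell\ne0$ since $|\zeta|'(h_+)>0$.

We give $\Sigma$ the conformal structure of the $C^2$ metric $d\theta^2+r^{-4}dh^2$. The relation $x_h=ir^{-2}x_\theta$ says that $x$ is holomorphic. On the annulus $\Sigma/\pi\Z$, a function $\eta(h)$ has Dirichlet integral
\[
\iint r^2(\eta')^2\le C\int\min\{h-h_-,h_+-h\}\,(\eta')^2\,dh ,
\]
by \eqref{flux} and the Lipschitz continuity of $\sqrt E$. Logarithmic cutoffs then show that both ends have zero capacity. So the annulus is conformally equivalent to $\C/\pi\Z$. That is, there is a conformal diffeomorphism $z\colon\Sigma\to\C$ with $z(\theta+\pi,h)=z(\theta,h)+\pi$.

As a function of $z$, the map $x$ is entire, with
\[
\frac{dx}{dz}=\sum_{k\in\Z}b_ke^{2ikz},\qquad\pi b_k=\int e^{-2ikz}x_\theta\,d\theta\quad\text{for any fixed }h.
\]
Since $|x_\theta|=r\sqrt J$, the estimates \eqref{flux} and \eqref{area} give, for every $h_0$,
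\[
\int_{h_0-\delta}^{h_0+\delta}\int|x_\theta|\,d\theta\,dh\le C\delta .
\]
So there are levels $h$, arbitrarily close to each of $h_\pm$, on which $\int|x_\theta|\,d\theta\le C$. For $k\ne0$, the function $e^{-2ikz}$ tends to zero uniformly at one of the two ends. Hence $b_k=0$. Thus $dx/dz=\ell/\pi$, and $x$ is a diffeomorphism of $\Sigma$ onto $\C$.

Define $u=w\circ x^{-1}$. By \eqref{dx}, $\nabla u=re^{i\theta}\neq0$, and so $P=h$. By \eqref{EJ} and the conformal invariance of the Dirichlet integral, $-\Delta u=f(u)$. Clearly $|u|<1$ and \eqref{anti} holds, so $u$ is not one-dimensional. Finally, \eqref{zeta} is the identity $\widehat G=\zeta$.
\end{proof}

For these solutions, \eqref{CR} shows that the integral of $\rho^2|\nabla\theta|^2$ over $\C/\ell\Z$ equals $\pi(h_+-h_-)$. So its integral over $B_R$ is $O(R)$, as claimed after Theorem~\ref{t.rigid}.

\section{On the existence of bitangents}\label{sec4}

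Bitangents are governed by the function
\[
\kappa=\tfrac12(A^2)''=T^2+AT' .
\]
We first give a sufficient condition, and then show that it is generic.

\begin{lemma}\label{l.bit}
Suppose that there are $0<h_1<h_2<h_3<F(1)$ with
\begin{equation}\label{open}
\kappa(h_2)<\min\{\kappa(h_1),\kappa(h_3)\},\qquad\min_{[h_1,h_3]}\kappa>\max_{[h_1,h_3]}T^2 .
\end{equation}
Then there are uncountably many bitangents with $h_->0$, with different values of $|\ell|$, for which $\zeta(h_-)$ and $\zeta(h_+)$ are not parallel.
\end{lemma}

\begin{proof}
Let $\kappa_0=\min_{[h_1,h_3]}\kappa$ and $\Phi_\eps=A^2-(\kappa_0+\eps)h^2$. On $[h_1,h_3]$ the function $\Phi_0$ is convex, while $\Phi_\eps$ is not convex for $\eps>0$. Let $(h_-,h_+)$ be a component of the set where $\Phi_\eps$ lies strictly above its convex envelope. There the envelope is the chord of $\Phi_\eps$.

We claim that $h_1<h_-<h_+<h_3$ for small $\eps$. The interval contains a point where $\kappa<\kappa_0+\eps$, and such points stay away from $h_1$ and $h_3$. If $h_-=h_1$ along a sequence $\eps\to0$, then in the limit the convex function $\Phi_0$ lies above its chord on an interval $[h_1,h']$ with $h'>h_1$. So it is affine there, contrary to $\kappa(h_1)>\kappa_0$. The same argument applies at $h_3$.

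Hence the chord is tangent to $\Phi_\eps$ at both $h_\pm$. Adding $(\kappa_0+\eps)h^2$ to it, we obtain a quadratic polynomial $q$ such that $A^2-q$ is positive in $(h_-,h_+)$ and has double zeros at $h_\pm$. Put
\[
\ell=T(h_-)+i\sqrt{\kappa_0+\eps-T(h_-)^2},\qquad\zeta(h)=A(h_-)+(h-h_-)\ell .
\]
The polynomials $|\zeta|^2$ and $q$ have the same leading coefficient, and the same value and derivative at $h_-$. So they coincide, and $\zeta$ is a bitangent. Finally $|\ell|^2=\kappa_0+\eps$, the number $\zeta(h_-)$ is real and positive, and $\operatorname{Im}\zeta(h_+)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.generic}]
By Lemma~\ref{l.bit} and Theorem~\ref{t.class}, it suffices to show that the set of $f\in\mathcal F$ satisfying \eqref{open} for some $h_1,h_2,h_3$ is open and dense. Openness follows from \eqref{Aformula}.

Let $f\in\mathcal F$. Since $f$ is Lipschitz and $f(1)=0$, we have $T(h)\to\infty$ as $h\to F(1)$. So $T'(h_0)>0$, that is $\kappa(h_0)>T(h_0)^2$, for some $h_0$. After a small perturbation we may assume that $f$ is smooth near $a(h_0)$. Then $\kappa$ is smooth near $h_0$.

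Choose $\chi\in C_c^\infty(\R)$ such that the function
\[
k(s)=\int_{-\infty}^s\frac{\chi''(y)}{\sqrt{s-y}}\,dy
\]
is negative somewhere. Since $k(s)\to0$ as $s\to\pm\infty$, there are $s_1<s_2<s_3$ with $k(s_2)<\min\{k(s_1),k(s_3)\}$. For small $\lambda>0$ we replace $a=F^{-1}$ by
\[
a_\lambda(y)=a(y)+\lambda^{9/4}\chi\big((y-h_0)/\lambda\big).
\]
This is a compactly supported perturbation which tends to zero in $C^2$. It therefore defines nonlinearities $f_\lambda\in\mathcal F$ with $f_\lambda\to f$ in $C^1$.

At $h=h_0+\lambda s$, with $s$ bounded, \eqref{Aformula} shows that $A$ and $A'$ change by $O(\lambda^{7/4})$, while $A''$ changes by $\sqrt2\,\lambda^{3/4}k(s)$. Hence
\[
\kappa_\lambda(h_0+\lambda s)=\kappa(h_0)+\sqrt2A(h_0)\lambda^{3/4}k(s)+O(\lambda).
\]
So $f_\lambda$ satisfies \eqref{open} with $h_j=h_0+\lambda s_j$, for $\lambda$ small.
\end{proof}

In the opposite direction we have the following result.

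\begin{prop}\label{p.AC}
Let $f(t)=t-t^3$. Then there is no bitangent. Consequently, every bounded solution of \eqref{PB} which is periodic in one direction is one-dimensional.
\end{prop}

\begin{proof}
With the substitution $F(t)=s^2/2$ we have
\[
\frac{dt}{ds}=\frac12\Big((1+\sqrt2s)^{-1/2}+(1-\sqrt2s)^{-1/2}\Big),
\]
which is a power series in $s^2$ with positive coefficients. Therefore
\[
A(h)=\int_{s^2<2h}\sqrt{2h-s^2}\,\frac{dt}{ds}\,ds=\sum_{j\ge1}A_jh^j,\qquad A_j>0 ,
\]
and $(A^2)'''>0$ in $[0,1/4)$.

For a bitangent, $A^2-|\zeta|^2$ has double zeros at $h_\pm$. This also holds if $h_-=0$, since then both terms are $O(h^2)$. By Rolle's theorem $(A^2)'''$ would vanish somewhere, a contradiction.

Nonconstant bounded solutions of the Allen--Cahn equation satisfy $|u|<1$, so the last assertion follows from Theorem~\ref{t.class}(i).
\end{proof}

\section{Applications}\label{sec5}

We conclude with the stationary Euler equations
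\begin{equation}\label{Eu}
\mathbf u\cdot\nabla\mathbf u=-\nabla p,\qquad\divv\mathbf u=0\qquad\text{in }\R^2.
\end{equation}

\begin{cor}\label{c.euler}
\begin{enumerate}
\item[(i)] Let $\mathbf u=\nabla^\perp u$ be a solution of \eqref{Eu} without stagnation points, whose streamfunction is a bounded solution of $-\Delta u=f(u)$ for some $f\in C^1(\R)$. If the angle of $\mathbf u$ is $o(|x|)$ at infinity, then $\mathbf u$ is a shear flow. The assumption cannot be weakened to $O(|x|)$.
\item[(ii)] There are smooth bounded solutions of \eqref{Eu} without stagnation points which are periodic in one direction and which, at the two transversal ends, are asymptotic up to translations to two nonzero, non-parallel shear flows.
\end{enumerate}
\end{cor}

\begin{proof}
The angle of $\nabla^\perp u$ is $\theta+\pi/2$, so (i) follows from Theorem~\ref{t.rigid} and the example in \cite{DR}.

For (ii), take a smooth $f$ in the open set given by Theorem~\ref{t.generic}, and one of the corresponding solutions $u$. Then $\mathbf u=\nabla^\perp u$ and $p=-P$ solve \eqref{Eu}. By Theorem~\ref{t.class}(i), the limits of translates of $\mathbf u$ at the two ends are shear flows in the directions $i\zeta(h_\pm)$, which are not parallel.
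\end{proof}

The semilinear equation is used in an essential way in (i). We make no claim about general solutions of \eqref{Eu}.

\end{document}
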